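\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vd}{\mathbf{d}}

\title{On the generating series of overlap-free words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of overlap-free words of length $n$ over an alphabet with $k$ letters. We prove that the generating series of this sequence is irrational for every $k\ge 4$, and that it is not $D$-finite whenever $k-2$ is not a power of two. These appear to be the first power-free languages of exponential growth whose generating series are known not to be rational.
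\end{abstract}

\maketitle

\section{Introduction}

The study of repetitions in words goes back to Thue \cite{Thue}, who constructed infinite words without squares over three letters and infinite words without overlaps over two. Here a \emph{square} is a nonempty word $zz$, and an \emph{overlap} is a word $azaza$, where $a$ is a letter and $z$ is a possibly empty word. A word is \emph{overlap-free} if none of its factors is an overlap. More generally, a \emph{power-free language} consists of all words over a fixed alphabet that avoid repetitions beyond a fixed exponent. The enumeration of these languages is surveyed by Berstel \cite{Ber} and Shur \cite{Shur}.

Let $o_k(n)$ be the number of overlap-free words of length $n$ over $k$ letters, and let
\[
O_k(x)=\sum_{n\ge 0}o_k(n)x^n.
\]
The binary case is well understood. Restivo and Salemi \cite{RS} showed that $o_2(n)$ is polynomially bounded, Carpi \cite{Car} showed that it is $2$-regular, and Cassaigne \cite{Cas} gave explicit recurrences for it. Jungers, Protasov and Blondel \cite{JPB} used these recurrences to study its growth exponents. For $k\ge 3$, on the other hand, $o_k(n)$ grows exponentially, since by a theorem of Brandenburg \cite{Bra} the number of ternary square-free words already does. No formula is known in this range.

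A standard way to ask whether a formula can exist is to ask about the nature of the generating series. A series is \emph{$D$-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. This happens exactly when its coefficients are \emph{$P$-recursive}, that is, satisfy a linear recurrence with polynomial coefficients \cite{Stan}. Rational series, algebraic series and diagonals of rational functions are all $D$-finite.

Power-free languages are not expected to have series of this kind. Forbidding only the repetitions of bounded length gives rational series, which were computed for ternary square-free words by Noonan and Zeilberger \cite{NZ} and by Richard and Grimm \cite{RG}. The latter authors conjectured from their poles that the limiting series has a natural boundary. Proofs, however, have been confined to languages of polynomial growth. For example, Rampersad \cite{Ram} showed that $O_2(x)$ is transcendental, using Fatou's theorem on integer series with radius of convergence one. That theorem is not available when the growth is exponential. Leading asymptotics are not expected to help either, since the evidence in \cite{RG} points to a simple pole as the dominant singularity. To our knowledge it has been open whether any power-free language of exponential growth has an irrational generating series. Our main result settles this, and the corresponding question for $D$-finiteness.

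\begin{theorem}\label{thm:main}
Let $k\ge 4$. Then $O_k(x)$ is not rational. If $k-2$ is not a power of two, then $O_k(x)$ is not $D$-finite; equivalently, the number of overlap-free words of length $n$ over $k$ letters is not $P$-recursive.
\end{theorem}

In particular, $O_k(x)$ is transcendental for every odd $k\ge5$. The theorem does not cover every alphabet. It says nothing about $k=3$, and for $k=4,6,10,18,\ldots$ it gives only irrationality. It also leaves the conjecture on square-free words open.

The proof exploits the integrality of the coefficients instead of their size. Permuting the letters shows that $o_k(n)/(k(k-1))$ is congruent to $o_2(n)/2$ modulo $k-2$, so the binary language can be seen inside the $k$-ary one. From Cassaigne's recurrences we extract a combination of seven values of $o_2$ in which everything cancels except a term supported near numbers of the form $c\,2^j$ with $c$ bounded. We then show that a $P$-recursive integer sequence cannot look like this modulo an odd prime.

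In \S\ref{sec:binary} we recall the structure of binary overlap-free words. In \S\ref{sec:mod} we give a criterion for non-$P$-recursiveness in terms of reduction modulo a prime. We prove Theorem \ref{thm:main} in \S\ref{sec:proof}, and \S\ref{sec:conc} contains some remarks and questions.

\section{Binary overlap-free words and Cassaigne's recurrences}\label{sec:binary}

The recurrences of this section are those of Cassaigne \cite{Cas}, in different notation. We need their exact form, so we include proofs. All words in this section are over $\{0,1\}$. We write $w_i$ for the $i$-th letter of $w$, and $\mu$ for the morphism $0\mapsto 01$, $1\mapsto 10$. The only result that we take for granted is the following.

\begin{theorem}[Restivo and Salemi \cite{RS}; see also {\cite[\S1.7]{AS}}]\label{thm:RS}
Every overlap-free binary word can be written as $u\mu(z)v$, where $z$ is a word and each of $u,v$ is empty or is one of $0$, $1$, $00$, $11$.
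\end{theorem}

We restate this using three operations at each end of a word: we may \emph{keep} the end letter, \emph{erase} it, or \emph{flip} it, that is, replace it by the other letter. A one-letter $u$ is obtained from $\mu(0)$ or $\mu(1)$ by erasing the first letter, a two-letter $u$ is obtained by flipping it, and similarly for $v$. Thus every overlap-free word is obtained from some $\mu(y)$ by one operation at each end.

Call $i$ a \emph{double} of $w$ if $w_i=w_{i+1}$. Every double of $\mu(y)$ is even. Consequently, in an overlap-free word of length $n$, all doubles $i$ with $2\le i\le n-2$ have the same parity. Note also that any five consecutive letters of an overlap-free word include two adjacent equal letters, since $01010$ and $10101$ are overlaps.

An overlap of length $2\ell+1$ is said to have \emph{period} $\ell$. It is \emph{minimal} if all of its proper factors are overlap-free. The next lemma is essentially due to Thue \cite{Thue}.

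\begin{lemma}\label{lem:mu}
The word $\mu(y)$ contains no overlap of odd period. An overlap of period $2\ell$ starts at position $i$ of $\mu(y)$ if and only if an overlap of period $\ell$ starts at position $\lceil i/2\rceil$ of $y$.
\end{lemma}

\begin{proof}
Suppose that an overlap of odd period $\ell$ starts at position $i$. For $i\le j<i+\ell$, the position $j$ is a double if and only if $j+\ell$ is. One of these numbers is odd, so neither is a double. The letters in positions $i,\ldots,i+\ell$ therefore alternate, and the first and last of them differ. This is a contradiction.

For the second statement, $\mu(y)_j=\mu(y)_{j+2\ell}$ if and only if $y_{\lceil j/2\rceil}=y_{\lceil j/2\rceil+\ell}$. As $j$ runs from $i$ to $i+2\ell$, the index $\lceil j/2\rceil$ runs from $\lceil i/2\rceil$ to $\lceil i/2\rceil+\ell$.
\end{proof}

Let $w$ be an overlap-free word or a minimal overlap, of length at least $5$. Let $a$ be its first letter and $b$ the other letter. The \emph{left type} of $w$ is $A$, $B$, $C$ or $D$ according as $w$ begins with $aaba$, $aabb$, $aba$ or $abb$. The \emph{right type} of $w$ is the left type of its reversal.

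\begin{lemma}\label{lem:structure}
A word $w$ of length at least $9$ is overlap-free if and only if it is obtained from some $\mu(y)$ by one operation at each end, in such a way that:
\begin{enumerate}
\item[(i)] either $y$ is overlap-free, or $y$ is a minimal overlap and neither end is kept;
\item[(ii)] an end is flipped only if $y$ has type $A$ at that end.
\end{enumerate}
The word $y$ and the two operations are then unique. The type of $w$ at each end is determined by the operation and the type of $y$ at that end, as follows.
\[
\begin{array}{c|cccc}
\text{type of }y& A&B&C&D\\ \hline
\text{keep}& C&C&D&D\\
\text{erase}& C&C&B&A\\
\text{flip}& A&-&-&-
\end{array}
\]
\end{lemma}

\begin{proof}
Let $w$, of length at least $9$, be obtained from $\mu(y)$ by any two operations. Then $|y|\ge5$. Let $w^\circ$ be the factor of $w$ obtained by removing the flipped letters; it is also a factor of $\mu(y)$.

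By Lemma \ref{lem:mu}, each occurrence of an overlap in $y$ gives two occurrences in $\mu(y)$, and there are no others. Both are destroyed in passing to $w^\circ$ exactly when the overlap is the whole of $y$ and both end letters are removed. Hence $w^\circ$ is overlap-free if and only if (i) holds.

Assume (i). Any overlap in $w$ must then contain a flipped letter. Suppose that the left end is flipped and, without loss of generality, that $y_1=0$. If $y$ begins with $01$, then $w$ begins with the overlap $111$. If $y$ begins with $0011$, then $w$ begins with the overlap $1101101$. In the remaining case $y$ has left type $A$ and $w$ begins with $11011001$. This prefix rules out an initial overlap of period at most $4$. An initial overlap of period $\ell\ge 5$ would give a copy of $11011$ in positions $\ell+1,\ldots,\ell+5$, which contain neither end letter of $w$. But $11011$ has doubles of both parities, so it is not a factor of $\mu(y)$. The same argument applies at the right end, since the reversal of $\mu(y)$ is the image under $\mu$ of the complemented reversal of $y$. With Theorem \ref{thm:RS}, this proves the first assertion.

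For uniqueness, an overlap-free $w$ has a double $i$ with $2\le i\le5$, and the parity of $i$ tells us whether the left end was erased. If it was not, then it was flipped exactly when $w_1=w_2$. The right end is treated in the same way, and $y$ is then determined. Finally, the table is read off from
\[
\mu(0010)=01011001,\quad \mu(0011)=01011010,\quad \mu(010)=011001,\quad \mu(011)=011010.\qedhere
\]
\end{proof}

We also need the minimal overlaps. Their description is closely related to the classification of overlap-free squares by Shelton and Soni \cite{SS}.

\begin{lemma}\label{lem:minimal}
Let $\ell\ge 8$. If $\ell$ is odd, then there is no minimal overlap of period $\ell$. If $\ell$ is even, then the minimal overlaps of period $\ell$ are the words obtained from $\mu(y)$ by keeping one end and erasing the other, where $y$ is a minimal overlap of period $\ell/2$. Each arises in exactly one way.
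\end{lemma}

\begin{proof}
Let $w$ be a minimal overlap of period $\ell$. It has a double $i_0$ with $3\le i_0\le 6$. Removing either end letter of $w$ leaves an overlap-free word, so all doubles between $2$ and $2\ell-1$ have the parity of $i_0$. For $1\le i\le \ell$, the position $i$ is a double if and only if $i+\ell$ is. Taking $i=i_0$ shows that $\ell$ is even. Taking $i=1$ and $i=\ell$ then shows that all doubles of $w$ have the same parity.

It follows that $w$ is obtained in exactly one way by erasing one end letter of a word $\mu(y)$, with $|y|=\ell+1$. By Lemma \ref{lem:mu}, $y$ is an overlap. An overlap properly contained in $y$ would give two shorter overlaps in $\mu(y)$, and at least one of them would survive in $w$. So $y$ is minimal. Conversely, if $y$ is a minimal overlap, then the only overlaps in $\mu(y)$ are the two factors obtained by erasing one end letter, and these are therefore minimal.
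\end{proof}

From now on we count words up to the exchange of $0$ and $1$, which preserves types and commutes with $\mu$ and with the three operations. We put
\[
t(n)=o_2(n)/2\qquad(n\ge1).
\]
For $n\ge5$, let $U_n$ be the $4\times4$ matrix whose $(X,Y)$ entry counts the overlap-free words of length $n$ with left type $X$ and right type $Y$. Let $V_n$ be the corresponding matrix for minimal overlaps. Both are symmetric, by reversal, and $V_n=0$ for even $n$. The three rows of the table in Lemma \ref{lem:structure} are recorded by the matrices
\[
K=\begin{pmatrix}0&0&0&0\\0&0&0&0\\1&1&0&0\\0&0&1&1\end{pmatrix},\qquad
E=\begin{pmatrix}0&0&0&1\\0&0&1&0\\1&1&0&0\\0&0&0&0\end{pmatrix},\qquad
F=\begin{pmatrix}1&0&0&0\\0&0&0&0\\0&0&0&0\\0&0&0&0\end{pmatrix}.
\]
Set $G=K+F$. Sorting the words in Lemma \ref{lem:structure} by the number of erased ends gives, for $n\ge5$,
\begin{align}
U_{2n}&=GU_nG^T+FV_nF^T+E(U_{n+1}+V_{n+1})E^T,\label{eq:even}\\
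U_{2n-1}&=W_n+W_n^T,\qquad\text{where } W_n=(GU_n+FV_n)E^T.\label{eq:odd}
\end{align}
Similarly, Lemma \ref{lem:minimal} gives $V_{2\ell+1}=0$ for odd $\ell\ge 9$, and
\begin{equation}\label{eq:V}
V_{2\ell+1}=KV_{\ell+1}E^T+EV_{\ell+1}K^T\qquad(\ell\ge8\text{ even}).
\end{equation}
Up to exchanging the letters, the minimal overlaps of period $4$ are $001100110$ and $011001100$. Their types are $(B,D)$ and $(D,B)$, which determines $V_9$.

For $\ell\ge2$, let $\lambda(\ell)$ be the number of minimal overlaps of period $\ell$ and left type $A$.

\begin{lemma}\label{lem:lambda}
If $\lambda(\ell)\ne0$, then $\ell=c\,2^j$ for some $c\le7$ and $j\ge0$. Moreover,
\[
\lambda(2^{j+2})+\lambda(2^{j+3})=2^j\qquad(j\ge0).
\]
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:minimal}. Let $a_j,b_j,c_j,d_j$ count the minimal overlaps of period $2^{j+2}$ of the four left types. Then $(a_0,b_0,c_0,d_0)=(0,1,0,1)$. Each step multiplies this vector by $K+E$, so
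\[
a_{j+1}=d_j,\qquad b_{j+1}=c_j,\qquad c_{j+1}=2a_j+2b_j,\qquad d_{j+1}=c_j+d_j.
\]
By induction, $c_j=2a_j$ and $d_j=a_j+b_j$. Hence $a_{j+1}+d_{j+1}=2(a_j+d_j)$, and so $a_j+a_{j+1}=a_j+d_j=2^j$.
\end{proof}

\section{The reduction of $D$-finite series modulo a prime}\label{sec:mod}

Reduction modulo a prime is a familiar way to prove transcendence, through Christol's theorem \cite{Chr}; see Allouche \cite{All} for examples. Garrabrant and Pak \cite[Lemma 2]{GP} brought this approach to $P$-recursive sequences by showing that the parity sequence of such a sequence omits some finite binary word. Reduction modulo two was also used recently to prove non-$D$-finiteness for the Ising model \cite{LLQS}.

The sequences that we meet are mostly zero, so they omit many words and we need a finer restriction. The following one comes from a standard dimension count for differential operators, of the kind used by Lipshitz \cite{Lip}.

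\begin{proposition}\label{prop:rank}
Let $f=\sum_{n\ge0} a(n)x^n\in\mathbb{Z}[[x]]$ be $D$-finite. There is a constant $M$ such that, for every prime $p$ and every power $q$ of $p$, the matrix
\[
\bigl(a(mq+u)\bigr)_{m\ge0,\ 0\le u<q}
\]
has rank at most $M$ over $\mathbb{F}_p$.
\end{proposition}

\begin{proof}
Write $\partial=d/dx$. Since $f$ has rational coefficients, it is annihilated by a nonzero operator $L\in\mathbb{Q}[x][\partial]$, say of degree $\delta$ in $x$ and order $r$. Let $N=3q$, and let $H\subseteq\mathbb{Z}[[x]]$ be the abelian group generated by the series
\[
x^if^{(s)}/s!\qquad(0\le i,s<N).
\]
We claim that $H$ has rank at most $(\delta+r)N$. This is clear if $N\le\delta+r$. Otherwise, consider the operators $x^i\partial^sL$ with $i<N-\delta$ and $s<N-r$. They annihilate $f$ and lie in the span of the $x^i\partial^s$ with $i,s<N$. They are linearly independent, because $\mathbb{Q}[x][\partial]$ has no zero divisors. So the rank of $H$ is at most $N^2-(N-\delta)(N-r)\le(\delta+r)N$, as claimed. As $H$ is free, its image $\overline H$ in $\mathbb{F}_p[[x]]$ has dimension at most $(\delta+r)N$.

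For $0\le u<q$, let $g_u(x)=\sum_m a(mq+u)x^m\in\mathbb{F}_p[[x]]$. The rank in the statement is the dimension $\rho$ of the span of the $g_u$. We have
\[
x^sf^{(s)}/s!=\sum_n\binom ns a(n)x^n.
\]
For $s<q$, the function $n\mapsto\binom ns \bmod p$ has period $q$, by Lucas' theorem. These $q$ functions span all $q$-periodic functions, since the matrix $\bigl(\binom us\bigr)_{0\le u,s<q}$ is unitriangular. Hence each $x^ug_u(x^q)$ is an $\mathbb{F}_p$-linear combination of the reductions of the series $x^sf^{(s)}/s!$ with $s<q$. Multiplying by $x^{q+v-u}$, we find that
\[
x^{q+v}g_u(x^q)\in\overline H\qquad(0\le u,v<q).
\]
Different values of $v$ give series with disjoint supports, so these series span a space of dimension $q\rho$. Thus $q\rho\le 3q(\delta+r)$, and we may take $M=3(\delta+r)$.
\end{proof}

\begin{corollary}\label{cor:lacunary}
Let $p$ be an odd prime. There is no $P$-recursive integer sequence $b(\ell)$ with $b(\ell)\equiv 2\lambda(\ell)\pmod p$ for all large $\ell$.
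\end{corollary}

\begin{proof}
Suppose that $b$ is such a sequence. Let $q$ be a power of $p$, and let $h$ be the multiplicative order of $2$ modulo $q$, so that $h\ge\log_2q$. Consider the matrix $(b(mq+u))$ over $\mathbb{F}_p$.

Two distinct numbers of the form $c\,2^j$ with $c\le7$, both exceeding $7q$, differ by more than $q$. So by Lemma \ref{lem:lambda}, if $j$ is large and $p\nmid\lambda(2^j)$, then the row containing $b(2^j)$ has exactly one nonzero entry. This entry lies in column $2^j\bmod q$. By the same lemma, $p$ does not divide both $\lambda(2^j)$ and $\lambda(2^{j+1})$ when $j\ge2$. Letting $j$ run over $h$ consecutive large integers, we obtain at least $\lfloor h/2\rfloor$ such rows, with their nonzero entries in distinct columns. The rank is therefore at least $\lfloor h/2\rfloor$, which tends to infinity with $q$. This contradicts Proposition \ref{prop:rank}.
\end{proof}

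\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the congruence that relates large alphabets to the binary one.

\begin{lemma}\label{lem:cong}
For $k\ge3$ and $n\ge3$, the number $t_k(n)=o_k(n)/(k(k-1))$ is an integer, and
\[
t_k(n)\equiv t(n)\pmod{k-2}.
\]
\end{lemma}

\begin{proof}
Let $c_j(n)$ be the number of overlap-free words of length $n$ with exactly $j$ distinct letters, counted up to renaming the letters. Then $c_1(n)=0$, $c_2(n)=t(n)$, and
\[
o_k(n)=\sum_{j\ge2}c_j(n)\,k(k-1)\cdots(k-j+1).
\]
Every term with $j\ge3$ is divisible by $k(k-1)(k-2)$.
\end{proof}

The next identity recovers the sparse sequence $\lambda$ from $t$ alone.

\begin{proposition}\label{prop:identity}
For every $\ell\ge4$,
\begin{align*}
2\lambda(\ell)={}&t(8\ell+3)-2t(8\ell+5)+t(8\ell+6)\\
&+t(4\ell+1)-4t(4\ell+2)+4t(4\ell+3)-t(4\ell+4).
\end{align*}
\end{proposition}

\begin{proof}
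Consider the row vectors $\one=(1,1,1,1)$, $\va=(1,0,0,0)$ and $\vd=(0,0,0,1)$. They satisfy
\[
\one G=\one+\va,\qquad \one E=\one,\qquad \one F=\va G=\va F=\va,\qquad \va E=\vd.
\]
We have $t(n)=\one U_n\one^T$. Put
\[
P(n)=\va U_n\one^T,\qquad Q(n)=\vd U_n\one^T,\qquad R(n)=\va U_n\va^T,\qquad S(n)=\va U_n\vd^T,
\]
and define $t^*,P^*,Q^*,R^*,S^*$ in the same way from $V_n$. In particular, $\lambda(\ell)=P^*(2\ell+1)$. For $n\ge5$, Equations \eqref{eq:even} and \eqref{eq:odd} give
\begin{align}
t(2n-1)&=2t(n)+2P(n)+2P^*(n),\label{eq:a}\\
t(2n)&=t(n)+2P(n)+R(n)+R^*(n)+t(n+1)+t^*(n+1),\label{eq:b}\\
P(2n)&=P(n)+R(n)+R^*(n)+Q(n+1)+Q^*(n+1),\label{eq:c}\\
P(2n-1)&=P(n)+P^*(n)+Q(n)+S(n)+S^*(n),\label{eq:d}\\
R(2n-1)&=2S(n)+2S^*(n).\label{eq:e}
\end{align}
Set
\[
\alpha(n)=\tfrac12t(2n-1)-t(n),\qquad \beta(n)=t(2n)-t(2n-1)+t(n)-t(n+1).
\]
The starred quantities vanish at even arguments, so \eqref{eq:a} and \eqref{eq:b} give
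\begin{equation}\label{eq:PR}
P(n)=\alpha(n)-P^*(n),\qquad\text{and}\qquad R(n)+R^*(n)=\beta(n)+2P^*(n)\quad\text{for odd }n.
\end{equation}

Now let $m=2\ell+2$. The starred quantities vanish at $m$ and $2m-2$. They also vanish at $2m-1$, because a minimal overlap of that length would have odd period $2\ell+1\ge9$. We compute $Q(m)$ in two ways. From \eqref{eq:c} with $n=m-1$, and \eqref{eq:PR},
\[
Q(m)=\alpha(2m-2)-\alpha(m-1)-\beta(m-1)-P^*(m-1).
\]
From \eqref{eq:d} and \eqref{eq:e} with $n=m$, and \eqref{eq:PR},
\[
Q(m)=\alpha(2m-1)-\alpha(m)-\tfrac12\beta(2m-1).
\]
Comparing the two expressions, we obtain
\[
\lambda(\ell)=\alpha(2\ell+2)+\alpha(4\ell+2)-\alpha(2\ell+1)-\alpha(4\ell+3)-\beta(2\ell+1)+\tfrac12\beta(4\ell+3).
\]
When the definitions of $\alpha$ and $\beta$ are substituted, the terms $t(2\ell+1)$ and $t(2\ell+2)$ cancel and the stated identity remains.
\end{proof}

For example, $\lambda(6)=1$, and the identity reads $2=188-356+187+76-308+296-81$. The factor $2$ on the left makes it useless modulo two, and that prime needs a separate argument.

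\begin{proposition}\label{prop:parity}
The sequence $t(n)\bmod2$ is not eventually periodic.
\end{proposition}

\begin{proof}
We work over $\mathbb{F}_2$. Let $u(n)$ and $v(n)$ be the diagonals of $U_n$ and $V_n$, regarded as column vectors, and let $e_A,e_B,e_C,e_D$ be the standard basis. By symmetry, $t(n)=\one u(n)$. If $U$ is symmetric with diagonal $u$, then the diagonal of $ZUZ^T$ is $Zu$ for any matrix $Z$. So for $n\ge5$, Equations \eqref{eq:even} and \eqref{eq:odd} become
\begin{equation}\label{eq:diag}
u(2n)=Gu(n)+Fv(n)+E\bigl(u(n+1)+v(n+1)\bigr),\qquad u(2n-1)=0.
\end{equation}
We have $v(n)=0$ for even $n$ and for $n=9$, and also for all $n\ge17$ by Lemma \ref{lem:minimal} and \eqref{eq:V}. Therefore $u(16)=Gu(8)$, and
\begin{equation}\label{eq:two}
u(2n)=Gu(n)\quad(n\ge16\text{ even}),\qquad u(2n-2)=Eu(n)\quad(n\ge18\text{ even}).
\end{equation}

Reversal pairs off the words counted by a diagonal entry of $U_8$, except for those whose reversal is the word itself or its complement. Such a word beginning with $0$ has first half $0010$, $0011$, $0100$, $0101$ or $0110$. Of the ten candidates, the overlap-free ones are
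\[
00110011,\qquad 01001101,\qquad 01011010,\qquad 01100110,\qquad 01101001,
\]
of types $B,C,C,D,D$. Hence $u(8)=e_B$ and $u(16)=e_C$, and $u(2^j)=e_D$ for all $j\ge5$.

Write $u_A(n)$ and $u_D(n)$ for the first and last coordinates of $u(n)$. For even $n\ge18$, Equation \eqref{eq:two} gives
\[
u_A(2n)=u_A(n),\qquad u_A(2n-2)=u_D(n),\qquad u_D(2n-2)=0.
\]
The last two relations show that $u_A(n)=0$ for all large $n\equiv2\pmod8$. The middle one shows that $u_A(2^{j+1}-2)=1$ for all $j\ge5$.

Suppose that $t(n)\bmod 2$ is eventually periodic. By \eqref{eq:diag}, we have $t(2n)=t(n)+t(n+1)+u_A(n)$ for large $n$. So $u_A$ is eventually periodic too, say with period $2^s\pi$, where $\pi$ is odd. Given a large even $n$, choose a large $n'$ with $n'\equiv n\pmod\pi$ and $n'\equiv2\pmod8$. Then
\[
u_A(n)=u_A(2^sn)=u_A(2^sn')=u_A(n')=0.
\]
This fails for $n=2^{j+1}-2$, a contradiction.
\end{proof}

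\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $k-2$ has an odd prime factor $p$, and that $O_k(x)$ is $D$-finite. Put $t_k(n)=0$ for $n<3$. Then $t_k(n)$ is a $P$-recursive integer sequence. The $P$-recursive sequences are closed under linear combinations \cite{Stan}. They are also closed under restriction to arithmetic progressions, since the shifts of such a sequence span a finite-dimensional space over the rational functions of $n$, up to finitely many initial terms. Hence the sequence $b(\ell)$, obtained by replacing $t$ with $t_k$ on the right side of Proposition \ref{prop:identity}, is $P$-recursive. By Lemma \ref{lem:cong}, we have $b(\ell)\equiv2\lambda(\ell)\pmod p$ for $\ell\ge4$. This contradicts Corollary \ref{cor:lacunary}. So $O_k(x)$ is not $D$-finite, and in particular it is not rational.

It remains to prove irrationality when $k-2$ is a power of two. Since $k\ge4$, the number $k-2$ is then even. If $O_k(x)$ were rational, then by Fatou's lemma the integer series $\sum t_k(n)x^n$ would be a quotient of integer polynomials whose denominator has constant term $1$. Then $t_k(n)\bmod2$ would be eventually periodic. By Lemma \ref{lem:cong}, the same would be true of $t(n)\bmod2$, contrary to Proposition \ref{prop:parity}.
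\end{proof}

\section{Concluding remarks}\label{sec:conc}

The proof rests on a conflict between two bases. The binary language is governed by the base $2$, whereas Proposition \ref{prop:rank} constrains a $D$-finite series modulo $p$ in the base $p$. When $k-2$ is a power of two there is no conflict. Indeed, $t$ is $2$-regular \cite{Car}, so its reduction modulo two is $2$-automatic and satisfies the conclusion of Proposition \ref{prop:rank}. When $k=3$, the congruence of Lemma \ref{lem:cong} is empty. We nevertheless expect a negative answer to the following question.

\begin{question}
Is $O_k(x)$ $D$-finite for $k=3$, or for some $k=2^s+2$ with $s\ge1$?
\end{question}

Lemma \ref{lem:cong} holds, for large $n$, for every power-free language, with $t$ replaced by half the corresponding binary count. It is useful only when the binary language is infinite and yet can be enumerated. For square-free words the binary language is finite, and for cube-free words it already grows exponentially. Between these cases lies the range of exponents in $(2,7/3]$, where Karhum\"aki and Shallit \cite{KS} proved an analogue of Theorem \ref{thm:RS} and showed that the growth is polynomial. This suggests that the method may reach further.

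\begin{question}
Let $2<\gamma\le7/3$, and suppose that $k-2$ has an odd prime factor. Is the generating series of the words over $k$ letters with no repetition of exponent at least $\gamma$ always non-$D$-finite?
\end{question}

\end{document}
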